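# Exact moduli of continuity for the local times of fractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be an $(N,d)$-fractional Brownian sheet with index $H\in(0,1)^N$. Ayache, Wu and Xiao proved that its local times are jointly continuous when $d<\sum_\ell H_\ell^{-1}$. Under the same condition, we determine their modulus of continuity in every variable. In the space variable we obtain an almost sure limit with an explicit value, which extends Ray's theorem for Brownian motion. In each time variable we find the exact order of the modulus. All critical cases are included.

## 1. Introduction

Let $H=(H_1,\dots,H_N)\in(0,1)^N$, and let $B_0$ be the centered Gaussian field on $\mathbb R_+^N$ with covariance

$$\mathbb E[B_0(s)B_0(t)]=\prod_{\ell=1}^N\tfrac12\big(s_\ell^{2H_\ell}+t_\ell^{2H_\ell}-|s_\ell-t_\ell|^{2H_\ell}\big).\tag{1.1}$$

The $(N,d)$-fractional Brownian sheet $B$ has $d$ independent components distributed as $B_0$. Put

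$$Q=\sum_{\ell=1}^N\frac1{H_\ell},\qquad \alpha=\frac{Q-d}2 .$$

Xiao and Zhang [23] showed that $B$ has square integrable local times $L(x,T)$ if and only if $d<Q$. Ayache, Wu and Xiao [1] proved that these are then jointly continuous. We assume $d<Q$ throughout.

Much of the later work concerns Hölder conditions in the set variable, on small cubes or balls [14, 15, 21]; for earlier results of this kind see [9, 22]. Differentiability in $x$ has been studied for several Gaussian fields [9, 11, 14], and regularity on the Bessel scale in [2].

Exact moduli in $x$ are known for Markov processes. For linear Brownian motion, Ray [18] proved that

$$\sup_{x,\,|h|\le r}|L(x+h,T)-L(x,T)|\sim\Big(8\sup_xL(x,T)\,r\log\frac1r\Big)^{1/2}.$$

Its extensions [10, 16] rely on the Markov property through isomorphism theorems. For fractional Brownian motion, the closest results we know are the central limit theorems for additive functionals in [12, 13], where the local time appears as a random variance. To our knowledge, the exact modulus in $x$ has not been found even for fractional Brownian motion with $H\ne1/2$.

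The main objective of this paper is to find it for all $N$, $d$ and $H$. Write $\alpha=m+\beta$, with $m$ an integer and $0<\beta\le1$. Theorem 3.1 shows that the derivatives of $L(\cdot,T)$ of order $m$ have the exact modulus

$$\omega(r)=\begin{cases}r^\beta\sqrt{\log(1/r)},&\beta<1,\\ r\log(1/r),&\beta=1,\end{cases}\tag{1.2}$$

and identifies the limit. The new ingredient is Proposition 3.8. It approximates the high frequencies of $L$ by sums of small, conditionally independent variables, with an error that is polynomially small in every moment. Theorem 4.1 gives the exact order of the modulus in each time variable. In that theorem we do not identify the constants.

The paper is organized as follows. Section 2 decomposes $B$ into independent fields. Section 3 treats the space variable, and Section 4 the time variables.

We fix a nondegenerate interval $I=[a,b]\subset(0,\infty)^N$, and $T$ always denotes a closed subinterval of $I$. We write $\lambda_N$ for Lebesgue measure, $\|\cdot\|_n$ for the $L^n(\mathbb P)$ norm, and $p_\varepsilon$ for the $N(0,\varepsilon\,\mathrm{Id})$ density on $\mathbb R^d$. We put $\hat f(u)=\int f(x)e^{-i\langle u,x\rangle}dx$. A subscript $0$ on a field indicates one of its components. The letter $c$ denotes positive finite constants and $C$ denotes a.s. finite random constants. Both may change from line to line.

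## 2. A finite-range decomposition

We split the covariance according to scale, as in renormalization group arguments [4]. Let $\varphi\ge0$ be a smooth, even, positive definite function supported in $[-1,1]$, with $\varphi(0)=1$. By scaling, there are constants $c_\ell$ such that

$$|v|^{2H_\ell}=2c_\ell\int_0^\infty(1-\varphi(v/r))\,r^{2H_\ell-1}dr .$$

Let $0<\tau\le\tau_0:=\min\{1,a_1,\dots,a_N\}$. On $[a_\ell,b_\ell]$, the $\ell$th factor in (1.1) then equals $K_\ell(s-t)+M_\ell(s,t)$, where

$$K_\ell(v)=c_\ell\int_0^\tau\varphi(v/r)\,r^{2H_\ell-1}dr,$$

$$M_\ell(s,t)=K_\ell(0)+c_\ell\int_\tau^\infty\Big[1-\varphi\big(\tfrac sr\big)-\varphi\big(\tfrac tr\big)+\varphi\big(\tfrac{s-t}r\big)\Big]r^{2H_\ell-1}dr .$$

The kernels $K_\ell$ and $M_\ell-K_\ell(0)$ are positive semidefinite. Define

$$\rho(v)^2=\sum_\ell|v_\ell|^{2H_\ell},\qquad \rho_t(v)^2=\sum_\ell|v_\ell|^{2H_\ell}\prod_{k\ne\ell}t_k^{2H_k},$$

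and $\vartheta=\min\{1,\min_\ell H_\ell^{-1}-1\}>0$. Note that $|s-t|\le c\rho(s-t)^{1+\vartheta}$ on $I$.

**Lemma 2.1.** *On an enlarged probability space, $B=U+Z=V+Y$ on $I$. The four fields are continuous, centered and Gaussian, with i.i.d. components. The field $U$ is independent of $Z$, and $V$ is independent of $Y$. The following hold, with constants independent of $\tau$.*

(i) *$Z(s)$ and $Z(t)$ are uncorrelated if $|s_\ell-t_\ell|\ge\tau$ for some $\ell$. The same holds for $Y$ if $|s_\ell-t_\ell|\ge\tau$ for all $\ell$.*

(ii) *$\mathbb E|V(s)-V(t)|^2\le c\tau^{-2}|s-t|^2$, and $y(t):=\operatorname{Var}Y_0(t)\ge\operatorname{Var}Z_0(t)\ge c\tau^{2N}$.*

(iii) *For $\xi,z\in\mathbb R^d$, put $\rho=\rho(s-t)$ and*

$$q=\operatorname{Var}\big(\langle\xi,Y(s)-Y(t)\rangle+\tfrac12\langle z,Y(s)+Y(t)\rangle\big),\qquad q'=|\xi|^2\rho_t(s-t)^2+|z|^2y(t).$$

*Then*

$$\min\{q,q'\}\ge c\tau^{2N}(|\xi|^2\rho^2+|z|^2),\qquad|q-q'|\le c\tau^{-2}\rho^\vartheta(|\xi|^2\rho^2+|z|^2).$$

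**Proof.** Expand $\prod_\ell(K_\ell+M_\ell)$ into $2^N$ covariances, and write $B$ as a sum of independent fields accordingly. Let $Z$ correspond to $K=\prod K_\ell$ and $V$ to $\prod M_\ell$. Then (i) holds because $K_\ell(v)=0$ for $|v|\ge\tau$. Part (ii) follows from $1-\varphi(v)\le cv^2$ and $K_\ell(0)=c\tau^{2H_\ell}$.

The field $Y$ is the sum of $Z$ and an independent field, so

$$q\ge2|\xi|^2(K(0)-K(s-t))+\tfrac12|z|^2(K(0)+K(s-t)).$$

Since $K_\ell\ge0$ and $K_\ell(0)-K_\ell(v)\ge c(|v|\wedge\tau)^{2H_\ell}$, the lower bound for $q$ follows. The one for $q'$ follows from (ii).

Finally, with $e=\mathbb E(Y_0(s)-Y_0(t))^2$,

$$q=|\xi|^2e+\langle\xi,z\rangle(y(s)-y(t))+|z|^2\big(\tfrac12y(s)+\tfrac12y(t)-\tfrac14e\big).$$

The function $y(t)=\prod t_\ell^{2H_\ell}-\prod(t_\ell^{2H_\ell}-K_\ell(0))$ is Lipschitz, uniformly in $\tau$. Expanding (1.1) gives

$$\mathbb E(B_0(s)-B_0(t))^2=\rho_t(s-t)^2+O(|s-t|^2+\rho^2|s-t|+\rho^4).$$

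By (ii), $e=\rho_t(s-t)^2+O(\tau^{-2}\rho^{2+2\vartheta})$. This proves (iii). □

For $\tau=\tau_0$, the same expansion gives an analogue of [1, Lemma 2.2]:

$$\operatorname{Var}\Big(\sum_ju_jB_0(t^j)\Big)\ge c\sum_\ell\sum_{i,j}u_iu_jK_\ell(t^i_\ell-t^j_\ell).\tag{2.1}$$

## 3. Exact modulus of continuity in the space variable

We use the jointly continuous version of the local time given by [1, Theorem 3.1]. Thus $L(x,\cdot)$ is a measure on $I$ that vanishes for $x\notin B(I)$. For bounded Borel functions $f$ and $\phi$,

$$S(f,\phi):=\int_I\phi(t)f(B(t))\,dt=\int_{\mathbb R^d}f(x)\int_I\phi(t)L(x,dt)\,dx .$$

We write $S(f,T)$ for $S(f,\mathbf 1_T)$. Define

$$w(t)=\prod_\ell t_\ell^{1-H_\ell Q},\qquad\Lambda(x,T)=\int_Tw(t)L(x,dt),\qquad\kappa=2^{N+Q/2}\prod_\ell\Gamma\Big(1+\frac1{2H_\ell}\Big).$$

The function $\Lambda$ is continuous in $x$ and in the vertices of $T$. Direct integration gives

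$$\int_{\mathbb R^N}e^{-|\xi|^2\rho_t(v)^2/2}dv=\kappa\,w(t)|\xi|^{-Q}.\tag{3.1}$$

For a multi-index $\nu$ with $|\nu|=m$, put

$$\sigma_\nu^2=\frac{\kappa\,k_\beta}{(2\pi)^d}\max_{|e|=1}\int_{S^{d-1}}|\langle e,\theta\rangle|^{2\beta}\theta^{2\nu}d\theta .\tag{3.2}$$

Here $k_1=1$, and for $\beta<1$,

$$k_\beta=2\int_0^\infty\frac{1-\cos s}{s^{1+2\beta}}\,ds=\frac{\pi}{\Gamma(1+2\beta)\sin\pi\beta}.$$

When $d=1$, $d\theta$ is counting measure on $\{\pm1\}$. Let $\Delta_hF(x)=F(x+h)-F(x)$.

**Theorem 3.1.** *Assume $d<Q$. Almost surely, for every $T\subset I$ the function $L(\cdot,T)$ belongs to $C^m(\mathbb R^d)$, and for every $|\nu|=m$ and every nonempty open set $D\subset\mathbb R^d$,*

$$\lim_{r\to0}\ \sup_{x\in D,\ |h|\le r}\frac{|\Delta_h\partial^\nu L(x,T)|}{\omega(r)}=\sigma_\nu\Big(2d\,\sup_{x\in D}\Lambda(x,T)\Big)^{1/2}.\tag{3.3}$$

*Moreover, uniformly in $x\in\mathbb R^d$ and $T\subset I$, as $h\to0$,*

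$$|\Delta_h\partial^\nu L(x,T)|\le\big(\sigma_\nu\sqrt{2d\Lambda(x,T)}+o(1)\big)\,\omega(|h|).\tag{3.4}$$

**Remark 3.2.** For $N=1$ we have $\Lambda=L$. If also $d=1$ and $H>1/3$, then $m=0$, $\beta=(1-H)/(2H)$ and

$$\sigma_0^2=\frac{2^{1+1/(2H)}\,\Gamma(1+\frac1{2H})}{\Gamma(1/H)\sin\pi\beta}.$$

At $H=1/2$ this equals $4$, and (3.3) is Ray's theorem. At $H=1/3$, and for the $(2,2)$-Brownian sheet, the local time itself has modulus $r\log(1/r)$.

The proof occupies the rest of this section. Let $X$ be a random variable and $y>0$ a number, both depending on a large parameter $R$. We write $X\prec y$ if $\|X\|_n\le c_{n,\varepsilon}R^\varepsilon y$ for all $n\ge1$ and $\varepsilon>0$. These bounds are uniform in the points, intervals and test functions involved. The relation is preserved by products, by conditional expectations, and by maxima of polynomially many (in $R$) variables. We call $X$ *negligible* if $X\prec R^{-k}$ for every $k$.

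### 3.1. Moment estimates

We need the sectorial local nondeterminism proved by Wu and Xiao [20]; see also [1, Lemma 3.2].

**Lemma 3.3.** *There is $c>0$ such that for all $n\ge2$ and $t^1,\dots,t^n\in I$,*

$$\operatorname{Var}(B_0(t^n)\mid B_0(t^j),\,j<n)\ge c\sum_\ell\min_{j<n}|t^n_\ell-t_\ell^j|^{2H_\ell}.$$

The next lemma follows the Fourier method of [1, 8], carried up to the exponent $\alpha$.

**Lemma 3.4.** *Let $0\le\gamma<\alpha$, and let $f$ be a real Schwartz function with $|\hat f(u)|\le|u|^\gamma$. Suppose $|\phi|\le\mathbf 1_E$, where $E=\prod E_\ell\subset I$ is a product of Borel sets. Then*

$$\|S(f,\phi)\|_n\le c_{n,\gamma}\,\lambda_N(E)^{\alpha/Q}.$$

*If $E$ is also a finite union of intervals, then $\|\Lambda(x,E)\|_n\le c_n\lambda_N(E)^{\alpha/Q}$.*

**Proof.** Let $n$ be even. Let $\mathbf C$ be the covariance matrix of $(B_0(t^j))_{j\le n}$, and let $s_j^2$ be the conditional variance of $B_0(t^j)$ given the others. By Fourier inversion,

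$$\mathbb E S(f,\phi)^n\le(2\pi)^{-nd}\int_{E^n}\int_{\mathbb R^{nd}}\prod_j|u^j|^\gamma\,e^{-\frac12\operatorname{Var}\sum_j\langle u^j,B(t^j)\rangle}\,d\bar u\,d\bar t.\tag{3.5}$$

After normalization, the exponential is a Gaussian density under which $u^j$ has covariance $s_j^{-2}\mathrm{Id}$. By Hölder's inequality, the inner integral is at most $c(\det\mathbf C)^{-d/2}\prod_js_j^{-\gamma}$.

The weighted arithmetic–geometric mean inequality gives $\sum_\ell x_\ell^{2H_\ell}\ge\prod_\ell x_\ell^{2/Q}$. Since $\det\mathbf C$ is a product of successive conditional variances, Lemma 3.3 bounds (3.5) by a constant times the product over $\ell$ of

$$\int_{E_\ell^n}\prod_{j\ge2}\Big(\min_{i<j}|x_j-x_i|\Big)^{-d/Q}\prod_j\Big(\min_{i\ne j}|x_j-x_i|\Big)^{-\gamma/Q}d\bar x .$$

Let $g_2,\dots,g_n$ be the gaps between the ordered points. Inserting a point multiplies the product of the gaps by at most its distance to the points already present. Hence $\prod_{j\ge2}\min_{i<j}|x_j-x_i|\ge\prod g_i$. Also, each nearest-neighbor distance is a gap, and each gap arises in this way at most twice.

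The integrand is therefore at most a finite sum of terms $\prod_ig_i^{-(d+k_i\gamma)/Q}$, with $k_i\in\{0,1,2\}$ and $\sum k_i=n$. We have $(d+2\gamma)/Q<1$, and $\int_{E_\ell}|x-x'|^{-s}dx\le c\lambda_1(E_\ell)^{1-s}$ for $0\le s<1$. So the integral is at most

$$c\lambda_1(E_\ell)^{n-((n-1)d+n\gamma)/Q}\le c\lambda_1(E_\ell)^{n\alpha/Q}.$$

For the last assertion, take $\gamma=0$, $f=p_\varepsilon(\cdot-x)$ and $\phi=w\mathbf 1_E$, and use Fatou's lemma. □

Fix a smooth, radially nonincreasing function $\chi$ that equals $1$ on $\{|u|\le1\}$ and $0$ on $\{|u|\ge2\}$. Let $L_R(\cdot,T)$ be obtained from $L(\cdot,T)$ by the Fourier multiplier $\chi(u/R)$. For every $\nu$,

$$|\partial^\nu L_R(x,T)|\le cR^{|\nu|+d}\lambda_N(T).\tag{3.6}$$

**Lemma 3.5.** *Almost surely, $L(\cdot,T)\in C^m$ for all $T$. For each ball $D$, each $|\nu|=m$ and each $0<\beta'<\beta$, there is $C$ such that for all $x,x'\in D$, all $T$ and all $R=2^k\ge1$,*

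$$|\partial^\nu(L-L_R)(x,T)|\le CR^{-\beta'},\qquad|\nabla\partial^\nu L_R(x,T)|\le CR^{1-\beta'},\tag{3.7}$$

$$|\partial^\nu L(x,T)-\partial^\nu L(x',T)|\le C|x-x'|^{\beta'}\lambda_N(T)^{\alpha/Q}.\tag{3.8}$$

**Proof.** Fix any multi-index $\nu$. By Lemma 3.4,

$$\lambda_N(T)^{-\alpha/Q}\,\partial^\nu(L_{2R}-L_R)(x,T)\prec R^{|\nu|-\alpha}.$$

We claim that the same holds for the supremum over $x\in D$ and $T$. If $\lambda_N(T)\le cR^{-Q}$, the bound follows from (3.6), because $Q-\alpha=d+\alpha$. Any other $T$ is the union of at most $2N$ such intervals and an interval with vertices on a grid of mesh $R^{-Q}$. By (3.6), we may also move $x$ to a grid of mesh $R^{-d-\alpha-1}$. Only polynomially many pairs $(x,T)$ remain, which proves the claim.

By the Borel–Cantelli lemma, for every $\varepsilon>0$,

$$|\partial^\nu(L_{2R}-L_R)(x,T)|\le CR^{|\nu|-\alpha+\varepsilon}\lambda_N(T)^{\alpha/Q}.$$

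Summing over dyadic scales gives the lemma. For (3.8), use the gradient bound when $R\le|x-x'|^{-1}$ and the bound on the function otherwise. □

### 3.2. Approximation by conditionally independent sums

Fix $A\ge1$. Let $\mathcal F_A(R,x)$ be the class of real functions $f$ with $\hat f(u)=e^{-i\langle u,x\rangle}F(u)$, where $F$ is smooth, is supported in $\{R\le|u|\le R^A\}$, and satisfies

$$|F(u)|+R|\nabla F(u)|\le A|u|^\alpha .$$

For $f,g\in\mathcal F_A(R,x)$, put

$$\mathcal E(f,g)=\frac{\kappa}{(2\pi)^d}\int\hat f(u)\overline{\hat g(u)}\,|u|^{-Q}du=O(\log R).$$

Letting $\gamma\uparrow\alpha$ in Lemma 3.4 gives

$$S(f,\phi)\prec\lambda_N(E)^{\alpha/Q}.\tag{3.9}$$

Define $\Delta$ by $\Delta^{Q+d+5}=R^\vartheta$, and set

$$\delta=\Delta^{-1/(2N+2)},\qquad\tau=\delta^2,\qquad\zeta=\delta^{\alpha/(2Q)}.$$

These three numbers are fixed negative powers of $R$, and $\Delta=\tau^{-N-1}$. We apply Lemma 2.1 with this $\tau$. The enlarged space depends on $R$, which is harmless because we only use it to estimate probabilities of events determined by $B$.

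Given $T$, define for $j\in\mathbb Z_+^N$

$$T_j=T\cap\prod_\ell[a_\ell+j_\ell\delta,\ a_\ell+(j_\ell+1)\delta-\tau],\qquad X_j(f)=S(f,T_j).$$

There are $O(\delta^{-N})$ nonempty cells $T_j$. A *layer* is a set of indices of the form $\{j:j_\ell=i\}$.

**Lemma 3.6.** *For $f,g\in\mathcal F_A(R,x)$,*

$$\sum_j\mathbb E\big[X_j(f)X_j(g)-\mathcal E(f,g)\Lambda(x,T_j)\mid V\big]\prec\delta .$$

**Proof.** Use Fourier inversion for $f(B(s))g(B(t))$, with frequencies $\xi+z/2$ and $-\xi+z/2$. Then $\mathbb E[X_j(f)X_j(g)\mid V]$ is $(2\pi)^{-2d}$ times the integral of

$$\Phi=F(\xi+\tfrac z2)\,G(-\xi+\tfrac z2)\,e^{i\langle\xi,V(s)-V(t)\rangle+i\langle z,\frac12(V(s)+V(t))-x\rangle}\,e^{-q/2}$$

over $s,t\in T_j$ and $\xi,z\in\mathbb R^d$. We compare this with the integral of

$$\Phi'=F(\xi)\,G(-\xi)\,e^{i\langle z,V(t)-x\rangle}\,e^{-q'/2}$$

over $s\in\mathbb R^N$, $t\in T_j$ and $\xi,z\in\mathbb R^d$. By (3.1), $(2\pi)^{-2d}$ times the latter integral equals

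$$\mathcal E(f,g)\int_{T_j}w(t)\,p_{y(t)}(V(t)-x)\,dt=\mathcal E(f,g)\,\mathbb E[\Lambda(x,T_j)\mid V].$$

The last equality holds because $S(p_\varepsilon(\cdot-x),w\mathbf 1_{T_j})\to\Lambda(x,T_j)$ a.s. and boundedly in $L^2$.

Let $\Omega=\{|z|\le\Delta,\ |\xi|\rho\le\Delta\}$, where $\rho=\rho(s-t)$. Since $\tau^{2N}\Delta^2=\tau^{-2}$, the lower bounds on $q$ and $q'$ in Lemma 2.1 show that both integrals over $\Omega^c$ are negligible.

On $\Omega$, both integrands vanish unless $R/2\le|\xi|\le2R^A$, and then $\rho\le2\Delta/R$. For $s,t\in T_j$, Lemma 2.1 and the bounds on $F$ and $G$ give

$$|F(\xi+\tfrac z2)G(-\xi+\tfrac z2)-F(\xi)G(-\xi)|\le c|\xi|^{2\alpha}\Delta/R,$$

$$|\xi|\,\|V(s)-V(t)\|_n\le c\tau^{-1}|\xi|\rho^{1+\vartheta}\le c\Delta^3R^{-\vartheta},\qquad|q-q'|\le c\Delta^4R^{-\vartheta}.$$

Hence $\|\Phi-\Phi'\|_n\le c|\xi|^{2\alpha}\Delta^4R^{-\vartheta}$. For fixed $(t,\xi)$, the section of $\Omega$ in $(s,z)$ has volume at most $c\Delta^{d+Q}|\xi|^{-Q}$. Since $2\alpha-Q=-d$, these differences contribute at most

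$$c\Delta^{Q+d+4}R^{-\vartheta}\log R=c\Delta^{-1}\log R$$

to the $L^n$ norm of the sum over $j$.

It remains to consider $\Phi'$ on $\Omega$ with $s\notin T_j$. There $t$ lies within $c\Delta/R$ of $\partial T_j$. Summed over $j$, such points $t$ have measure at most $c\Delta^2/R$, so their contribution obeys the same bound. □

**Lemma 3.7.** *Let $\mathcal G$ be a $\sigma$-field. Suppose that, given $\mathcal G$, each $W_j$ is independent of the family $\{W_k:k_\ell\ne j_\ell\text{ for all }\ell\}$. Suppose also that $\sum_j|W_j|\prec1$, and that $\sum_{j\in P}|W_j|\prec\zeta^2$ for every layer $P$. Then*

$$\sum_j(W_j-\mathbb E[W_j\mid\mathcal G])\prec\zeta .$$

**Proof.** Put $W_j'=W_j-\mathbb E[W_j\mid\mathcal G]$. Then

$$\Theta:=\sum_j|W'_j|\prec1,\qquad\Theta':=\max_P\sum_{j\in P}|W_j'|\prec\zeta^2 .$$

Expand $\mathbb E(\sum W_j')^n$ for even $n$, and join two factors if their indices lie in a common layer. Terms with an isolated factor vanish. For every other term, the resulting graph has a spanning forest with $k\le n/2$ trees.

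Summing from the leaves to the roots, the absolute values of the products compatible with a given forest add up to at most $\Theta^k(N\Theta')^{n-k}$. Since $\Theta'\le\Theta$, the $n$th moment is at most $c_n\mathbb E(\Theta\Theta')^{n/2}$. □

**Proposition 3.8.** *Let $\mathcal U=\sigma(U)$. There are random variables $\tilde X_j(f)$, bounded by $2\zeta$, such that, given $\mathcal U$, the families $(\tilde X_j(f))_f$ are centered and independent for different $j$. For $f,g\in\mathcal F_A(R,x)$,*

$$S(f,T)-\sum_j\tilde X_j(f)\prec\zeta,\tag{3.10}$$

$$\sum_j\mathbb E[\tilde X_j(f)\tilde X_j(g)\mid\mathcal U]-\mathcal E(f,g)\Lambda(x,T)\prec\zeta.\tag{3.11}$$

**Proof.** The set $T\setminus\bigcup T_j$ is a disjoint union of $N$ product sets of volume $O(\delta)$. By (3.9) and Lemma 3.4,

$$S(f,T)-\sum_jX_j(f)\prec\zeta^2,\qquad\Lambda(x,T)-\sum_j\Lambda(x,T_j)\prec\zeta^2 .$$

Let $P$ be a layer. Apply (3.9) to $\phi=\sum_{j\in P}\pm\mathbf 1_{T_j}$ and average over the signs. This gives $(\sum_{j\in P}X_j(f)^2)^{1/2}\prec\zeta^2$. In the same way, $\sum_jX_j(f)^2\prec1$.

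By Lemma 2.1(i), Lemma 3.7 therefore applies to $W_j=X_j(f)X_j(g)$, both with $\mathcal G=\mathcal U$ and with $\mathcal G=\sigma(V)$. It also applies to $W_j=\Lambda(x,T_j)$ with $\mathcal G=\sigma(V)$. Combining these three estimates with Lemma 3.6 gives (3.11) with $X_j$ in place of $\tilde X_j$.

Now put

$$\tilde X_j=X_j\mathbf 1_{\{|X_j|\le\zeta\}}-\mathbb E[X_j\mathbf 1_{\{|X_j|\le\zeta\}}\mid\mathcal U].$$

Conditional independence follows from Lemma 2.1(i). Since $X_j\prec\zeta^2$, the variable $X_j\mathbf 1_{\{|X_j|>\zeta\}}$ is negligible. So is $\mathbb E[X_j\mid\mathcal U]$, because $\tau^{2N}\ge R^{-1}$ and

$$|\mathbb E[f(B(t))\mid\mathcal U]|\le\int_{|u|\ge R}|\hat f(u)|\,e^{-c\tau^{2N}|u|^2}du .$$

Thus $X_j-\tilde X_j$ is negligible, and the proposition follows. □

Bernstein's inequality [3] states that a sum of independent centered variables, each bounded by $K$ and with total variance $v$, exceeds $\sqrt{2vy}+Ky$ in absolute value with probability at most $2e^{-y}$. Apply it conditionally on $\mathcal U$. For $0\le y\le\log^2R$ and every $k$, Proposition 3.8 gives

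$$\mathbb P\Big\{|S(f,T)|>\sqrt{2y\,\mathcal E(f,f)\Lambda(x,T)}+1\Big\}\le2e^{-y}+O(R^{-k}).\tag{3.12}$$

**Lemma 3.9.** *Let $\beta=1$, $|\nu|=m$ and $R_i=2^{2^i}$. For each ball $D$, almost surely $|\nabla\partial^\nu L_{R_i}(x,T)|\le C\log R_i$ for all $x\in D$, all $T$ and all $i$.*

**Proof.** Each component of $\nabla\partial^\nu(L_{R^2}-L_R)(x,T)$ equals $S(f,T)$ for some $f\in\mathcal F_A(R,x)$, with $A$ fixed. By (3.6), it suffices to bound it at polynomially many pairs $(x,T)$. Use (3.12) with $y$ a large multiple of $\log R$. The Borel–Cantelli lemma gives the bound $C\log R$ for $R=R_i$. Summing over $i$ finishes the proof, since $\log R_i$ grows geometrically. □

For the lower bound we compare maxima. The method is that of Chatterjee [5] and Chernozhukov, Chetverikov and Kato [6]; we prove the version we need.

**Lemma 3.10.** *Let $S=\sum_j\xi_j$, where the $\xi_j\in\mathbb R^p$ are independent and centered, with $|\xi_j|_\infty\le K$. Let $\Sigma$ be the covariance of $S$, and let $G$ be a centered Gaussian vector with covariance $\Sigma'$. If $0<\gamma\le1/K$, then for all $y$,*

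$$\mathbb P\{\max_iS_i\le y\}\le\mathbb P\Big\{\max_iG_i\le y+\frac{1+\log p}\gamma\Big\}+c\gamma^2\max_{i,k}|\Sigma_{ik}-\Sigma'_{ik}|+c\gamma^3K\max_i\Sigma_{ii},$$

*where $c$ is an absolute constant.*

**Proof.** By scaling, assume $\gamma=1$. Let $F(z)=\log\sum_ie^{z_i}$ and $\Psi=g(F-y-\log p)$. Here $g$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $\max z_i\le F\le\max z_i+\log p$, it suffices to bound $|\mathbb E\Psi(S)-\mathbb E\Psi(G)|$.

The derivatives of $F$ are cumulants under the probability vector $\pi=\nabla F$. Hence

$$\sum_{i,k}|\partial_{ik}\Psi|\le c,\qquad|D^3\Psi(z)[u,u,u']|\le c|u'|_\infty\sum_i\pi_i(z)u_i^2 .$$

Also $\pi_i(z+u)\le e^{2|u|_\infty}\pi_i(z)$.

Take $G$ independent of the $\xi_j$, and put $W=\sqrt t\,S+\sqrt{1-t}\,G$. Gaussian integration by parts gives

$$2\frac d{dt}\mathbb E\Psi(W)=t^{-1/2}\sum_j\mathbb E\,D\Psi(W)[\xi_j]-\sum_{i,k}\Sigma'_{ik}\,\mathbb E\,\partial_{ik}\Psi(W).$$

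Expand $D\Psi$ around $W^j=W-\sqrt t\,\xi_j$, which is independent of $\xi_j$. In the resulting term $D^2\Psi(W^j)[\xi_j,\xi_j]$, replace $\xi_j$ by an independent copy $\xi_j'$, and then replace $W^j$ by $W$. We get

$$t^{-1/2}\mathbb E\,D\Psi(W)[\xi_j]=\mathbb E\,D^2\Psi(W)[\xi_j',\xi_j']+O\Big(K\sum_i\mathbb E\pi_i(W)\,\mathbb E\xi_{j,i}^2\Big).$$

Sum over $j$, use $\sum_i\pi_i=1$, and integrate in $t$. □

### 3.3. Proof of Theorem 3.1

Fix $|\nu|=m$ and write $\sigma=\sigma_\nu$. Let $v=1$ if $\beta<1$ and $v=\log(1/r)$ if $\beta=1$, so that $\omega(r)=r^\beta\sqrt{v\log(1/r)}$.

Let $r$ run through $r_k=e^{-\sqrt k}$. Every positive power of $r_k$ is summable, and $r_{k+1}/r_k\to1$. Fix an integer $q\ge4$ and put $\eta=1/q$. Let $R$ be the largest $R_i=2^{2^i}$ not exceeding $r^{-\eta}$, so that $R\ge r^{-\eta/2}$. Let $R'$ be the power of $2$ in $[r^{-2},2r^{-2})$.

*(a) Removing low and high frequencies.* Put $\tilde\chi(u)=\chi(u/R')-\chi(u/R)$. For $r/2\le|h|\le r$, define

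$$\hat f_{x,h}(u)=|h|^{-\beta}e^{-i\langle u,x\rangle}(e^{-i\langle u,h\rangle}-1)(-iu)^\nu\tilde\chi(u).$$

Then $|h|^\beta S(f_{x,h},T)=\Delta_h\partial^\nu(L_{R'}-L_R)(x,T)$. Since $|h|\le1/R$, there is $A=A(\eta)$ such that $f_{x,h}\in\mathcal F_A(R,x_0)$ whenever $|x-x_0|\le1/R$.

Use (3.7) with $\beta'$ close to $\beta$, and Lemma 3.9 for the low frequencies when $\beta=1$. Uniformly in $h$, in $T$ and in $x$ in a fixed ball, we obtain

$$\big|\Delta_h\partial^\nu L(x,T)-|h|^\beta S(f_{x,h},T)\big|\le(C\eta+o(1))\,\omega(r),\tag{3.13}$$

where $C$ does not depend on $\eta$. Polar coordinates and (3.2) give

$$\mathcal E(f_{x,h},f_{x,h})\le(\sigma^2+o(1))\,v.\tag{3.14}$$

Indeed, for $\beta<1$ we may replace $\tilde\chi$ by $1$. For $\beta=1$, the region $|u|>1/r$ contributes $O(1)$, and elsewhere we use $|e^{is}-1|\le|s|$.

*(b) Upper bound.* Take $r^{1+\eta}$-nets for $x$ in a fixed ball and for $h$ in the annulus $r/2\le|h|\le r$. Take the intervals $T$ with vertices on a grid of mesh $r^\eta$. This gives $O(r^{-d-(2d+2N)\eta})$ triples $(x,h,T)$.

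Apply (3.12) with $y=(d+(2d+2N+1)\eta)\log(1/r)$. By (3.14) and the Borel–Cantelli lemma, almost surely for large $k$ all these triples satisfy

$$|S(f_{x,h},T)|\le\sqrt{2y(\sigma^2+o(1))\,v\,\Lambda(x,T)}+1 .$$

By (3.8), passing from an arbitrary triple to a nearby one on the nets changes $\Delta_h\partial^\nu L(x,T)$ by at most

$$C\big(r^{(1+\eta)\beta'}+r^{\beta'+\eta\alpha/Q}\big).$$

This is $o(r^\beta)$ when $\beta'$ is close to $\beta$. Now use (3.13) and the uniform continuity of $\Lambda$, and let $\eta\to0$. This proves (3.4) on every ball, and hence on $\mathbb R^d$, since $L(\cdot,I)$ has compact support. The upper bound in (3.3) follows.

*(c) A Gaussian maximum.* Fix $x_0$, and let $e$ attain the maximum in (3.2). Put $\varrho=r^\eta$, and let $\mathcal X$ be the set of points

$$x=x_0+\sum_{i=2}^{q-1}\varrho^iz_i,\qquad z_i\in\mathbb Z^d,\quad|z_i|\le\frac1{8\varrho}.$$

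They lie within $\varrho/4\le1/R$ of $x_0$, and $\log\#\mathcal X\sim d(1-2\eta)\log(1/r)$. If the digits of $x$ and $x'$ first differ at level $i$, then $|x-x'|\ge\varrho^i/2$.

Let $f_x=f_{x,re}$, and let $(G_x)_{x\in\mathcal X}$ be centered Gaussian with covariance $\mathcal E(f_x,f_{x'})$. Then

$$\mathbb E(G_x-G_{x'})^2=\frac{2\kappa}{(2\pi)^d}\int(1-\cos\langle u,x-x'\rangle)\frac{|e^{ir\langle u,e\rangle}-1|^2}{r^{2\beta}}\,u^{2\nu}\tilde\chi(u)^2\frac{du}{|u|^Q}.\tag{3.15}$$

We claim that

$$\mathbb E\max_xG_x\ge(1-2\eta-o(1))\,\sigma\sqrt{2dv\log(1/r)}.\tag{3.16}$$

Suppose $\beta<1$, and replace $u$ by $u/r$. Since $|x-x'|/r\to\infty$ uniformly, dominated convergence and the Riemann–Lebesgue lemma show that (3.15) tends to $2\sigma^2$, uniformly in $x\ne x'$. The Sudakov–Fernique inequality, applied against independent variables, gives (3.16).

Suppose $\beta=1$. Restrict the integral to $4/|x-x'|\le|u|\le1/r$, where $\tilde\chi=1$. Replacing $r^{-2}|e^{ir\langle u,e\rangle}-1|^2$ by $\langle u,e\rangle^2$ changes it by $O(1)$. The cosine term also contributes $O(1)$. To see this, let $e'=(x-x')/|x-x'|$. The radial integral in direction $\theta$ is $O(1+\log(1/|\langle\theta,e'\rangle|))$, which is integrable on the sphere. So if the digits first differ at level $i$,

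$$\mathbb E(G_x-G_{x'})^2\ge2\sigma^2\log\frac{|x-x'|}r-c\ge2(q-i)s^2,\qquad s^2:=\sigma^2\eta\log\frac1r-c .$$

The right side equals $\mathbb E(G_x'-G'_{x'})^2$ for $G'_x=\sum_{i=2}^{q-1}g_{z_2,\dots,z_i}$, where the $g$'s are independent $N(0,s^2)$ variables. Choosing the best digit at each level in turn gives

$$\mathbb E\max_xG'_x\ge(1-o(1))(q-2)\,s\sqrt{2d\eta\log(1/r)}.$$

The Sudakov–Fernique inequality again gives (3.16).

By (3.14), (3.16) and Gaussian concentration,

$$\mathbb P\{\max_xG_x<\mu_r\}\le r^c,\qquad\mu_r:=(1-3\eta)\,\sigma\sqrt{2dv\log(1/r)}.\tag{3.17}$$

*(d) Lower bound.* Fix $T$, and put $\Lambda=\Lambda(x_0,T)$ and $\Lambda'=\mathbb E[\Lambda\mid\mathcal U]$. Let $\Sigma$ be the conditional covariance matrix of $(\sum_j\tilde X_j(f_x))_{x\in\mathcal X}$ given $\mathcal U$. Taking conditional expectations in (3.11) gives

$$\max_{x,x'}|\Sigma_{xx'}-\Lambda'\mathcal E(f_x,f_{x'})|\prec\zeta,\qquad\max_x\Sigma_{xx}\prec1 .$$

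By (c), $\mathcal E(f_x,f_x)$ is bounded away from zero. Comparing with (3.11) therefore gives $\Lambda-\Lambda'\prec\zeta$.

Apply Lemma 3.10 conditionally on $\mathcal U$, with the Gaussian vector $\sqrt{\Lambda'}\,G$, $\gamma=\log(1/r)$ and $y=\sqrt{\Lambda'}\mu_r-d-2$. Take expectations and use (3.17) and (3.10). For small $r$,

$$\mathbb P\Big\{\max_{x\in\mathcal X}S(f_x,T)\le\sqrt\Lambda\,\mu_r-d-3\Big\}\le r^c .$$

Now use the Borel–Cantelli lemma, (3.13) and monotonicity in $r$, and let $\eta\to0$. Almost surely, for every open $D\ni x_0$, the lower limit of the ratio in (3.3) is at least $\sigma\sqrt{2d\Lambda(x_0,T)}$.

This holds simultaneously for all rational $x_0$ and all $T$ with rational vertices. By continuity of $\Lambda$, (3.3) follows for such $T$. A general nondegenerate $T$ is the union of a rational interval and at most $2N$ intervals on which $\sup_x\Lambda$ is arbitrarily small. Applying (3.4) to the latter completes the proof. □

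## 4. Exact Hölder conditions in the time variables

Let $L_\ell^*(r)$ be the supremum of $L(x,T)$ over all $x$ and all $T\subset I$ whose $\ell$th edge has length at most $r$. This is the modulus of continuity of $L(x,[a,t])$ in $t_\ell$, uniformly in the other variables. Put $\theta_\ell=H_\ell(Q-d)$ and

$$\psi_\ell(r)=\begin{cases}r^{\theta_\ell}(\log\frac1r)^{N-\theta_\ell},&\theta_\ell<1,\\ r(\log\frac1r)^{\max\{2,N-1\}},&\theta_\ell=1,\\ r,&\theta_\ell>1.\end{cases}$$

**Theorem 4.1.** *Assume $d<Q$. Almost surely, for every $\ell$,*

$$0<\liminf_{r\to0}\frac{L^*_\ell(r)}{\psi_\ell(r)}\le\limsup_{r\to0}\frac{L_\ell^*(r)}{\psi_\ell(r)}<\infty .$$

For $N=1$, the upper bound goes back to [22]. Theorems 3.1 and 4.1 together give, for nearby points $(x,s)$ and $(x',t)$,

$$|L(x,[a,s])-L(x',[a,t])|\le C\Big(\omega_*(|x-x'|)+\sum_\ell\psi_\ell(|s_\ell-t_\ell|)\Big).$$

Here $\omega_*=\omega$ if $\alpha\le1$, and $\omega_*(r)=r$ otherwise. None of the $N+1$ terms can be replaced by one of smaller order.

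In the proof we take $\ell=N$, write $\theta$ and $\psi$ for $\theta_N$ and $\psi_N$, and put $Q'=Q-1/H_N$. Then $\theta-1=H_N(Q'-d)$. When $\theta\le1$, all constants in this section are independent of the moment order $n$.

### 4.1. Upper bounds

The critical case requires a substitute for Khas'minskii's lemma and for Hardy's inequality. Fix a direction $\ell$. Let $X=X_\ell$ be a stationary Gaussian process in $\mathbb R^d$ whose independent components have covariance $cK_\ell$, the kernel in (2.1). Put

$$\tau_j=\tau_02^{-j/H_\ell},\qquad g_j(y)=2^{jd}(1+2^j|y|)^{-2d}.$$

We will use the elementary bounds

$$g_i*g_j\le c\,g_{i\wedge j},\qquad g_j*|\cdot|^{-s}\le c(|\cdot|+2^{-j})^{-s}\quad(0<s<d).\tag{4.1}$$

**Lemma 4.2.** *Let $\Psi\ge0$ be lower semicontinuous, and let $J$ be an interval of length at most $n\tau_k$. Then*

$$\Big\|\int_J\Psi(X(t))\,dt\Big\|_n\le cn\,\Big\|\sum_{j\ge k}\tau_j\,g_j*\Psi\Big\|_\infty .$$

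*If $H_\ell d>1$, $k=0$ and $\Psi=|\cdot-z|^{-1/H_\ell}$, then the left side is at most $cn$.*

**Proof.** We first check that, for all $i\ge k$,

$$\tau_i\,g_i*\Psi\le A,\qquad\sum_{j\ge i}\tau_j\,g_i*(g_j*\Psi)^2\le A\,g_i*\Psi.\tag{4.2}$$

Here $A=c\|\sum_{j\ge k}\tau_jg_j*\Psi\|_\infty$ in the first case and $A=c$ in the second.

For the first case, note that $g_j(y-z')\le cg_j(z-z')$ when $|y-z|\le|y-z'|$. By symmetry in $z$ and $z'$,

$$(g_j*\Psi)^2\le c\,g_j*\big(\Psi\cdot(g_j*\Psi)\big),$$

and (4.2) follows from (4.1). In the second case, (4.1) gives $\tau_jg_j*\Psi\le c$ and $\sum_j\tau_j(g_j*\Psi)^2\le c\Psi$.

Split the integral defining $K_\ell$ at the points $\tau_j$. This writes $X=\sum_{j\ge0}X^{(j)}$ with independent terms, where $X^{(j)}$ has variance $c4^{-j}$ and range of dependence $\tau_j$. Let $Z_j=\sum_{i\le j}X^{(i)}$, and let $P_j$ denote convolution with the law of $X^{(j)}(t)$. If $0\le u\le1/\tau_j$, then

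$$\mathbb E\Big[\exp\int_Ju(Z_j(t))\,dt\ \Big|\ Z_{j-1}\Big]\le\exp\int_JP_j(u+4\tau_ju^2)(Z_{j-1}(t))\,dt.\tag{4.3}$$

To see this, cut $J$ into intervals of length $\tau_j$, and separate the even intervals from the odd ones by the Cauchy–Schwarz inequality. Then use independence, the bound $e^x\le1+x+2x^2$ on $[0,2]$, and $(\int u)^2\le\tau_j\int u^2$ on each interval.

For $M>k$, set $u_M=\gamma\,g_M*\Psi$ and $u_{j-1}=P_j(u_j+4\tau_ju_j^2)$. The kernel of $P_{i+1}\cdots P_j$ is at most $cg_i$, so

$$u_i\le c\gamma\,g_i*\Psi+c\sum_{i<j\le M}\tau_j\,g_i*u_j^2 .$$

Take $\gamma$ to be a small constant divided by $A$. Backward induction with (4.2) gives $u_i\le2c\gamma\,g_i*\Psi\le1/\tau_i$ for $k\le i\le M$. Iterating (4.3) therefore gives

$$\mathbb E\exp\int_Ju_M(Z_M(t))\,dt\le e^{n}.$$

Letting $M\to\infty$, Fatou's lemma yields $\mathbb E\exp(c\gamma\int_J\Psi(X(t))\,dt)\le e^n$. The moment bounds follow. □

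**Lemma 4.3.** *Suppose $\theta\le1$ and $r$ is small. Let $n=\lceil\log(1/r)\rceil$. If the last edge of $T$ has length at most $r$, then $\|L(x,T)\|_n\le c\psi(r)$ for all $x$.*

**Proof.** Write $T=\prod T_\ell$. As in (3.5), Lemma 3.3 gives

$$\mathbb EL(x,T)^n\le c^n\int_{T^n}\prod_{j\ge2}\Big(\sum_\ell\min_{i<j}|t^j_\ell-t_\ell^i|^{H_\ell}\Big)^{-d}d\bar t .$$

The set of points within distance $u$ of at most $n$ given points of $\mathbb R$ has measure at most $2nu$. By rearrangement in each coordinate, the integral in $t^j$ is at most

$$(2n)^N\int_{\prod_\ell[0,\lambda_1(T_\ell)/(2n)]}\Big(\sum_\ell u_\ell^{H_\ell}\Big)^{-d}du .$$

If $\theta<1$, integration in $u_1,\dots,u_{N-1}$ gives at most $cu_N^{\theta-1}$, so the bound is $cn^{N-\theta}r^\theta$. If $\theta=1$ and $N=2$, it gives at most $c\log(1/u_2)$, so the bound is $cnr\log(n/r)$. Since also $\lambda_N(T)\le cr$, these two cases are proved.

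Now let $\theta=1$ and $p=N-1\ge2$. Take $X_1,\dots,X_N$ independent. Let $\nu_i$ be the convolution of the occupation measures of $X_1,\dots,X_i$ on $T_1,\dots,T_i$. By Fourier inversion, (2.1) and Fatou's lemma,

$$\|L(x,T)\|_n\le\sup_{\varepsilon>0}\Big\|\int_{T_N}(p_\varepsilon*\nu_p)(-X_N(t))\,dt\Big\|_n .$$

Use the scales $\tau_j$ of direction $N$, and choose $k$ with $\tau_{k+1}<r/n\le\tau_k$. Lemma 4.2, applied conditionally on $\nu_p$, gives

$$\|L(x,T)\|_n\le cn\sum_{j\ge k}\tau_j\big\|\sup_y\,g_j*\nu_p(y)\big\|_n.\tag{4.4}$$

Fix $j$, and put $q_i=\sum_{\ell\le i}1/H_\ell$, so that $q_p=d$. Let $W_p=g_j$, and let $W_i(y)=(|y|+2^{-j})^{-q_i}$ for $i<p$. By (4.1), for $2\le i\le p$,

$$\sum_{h\ge0}2^{-h/H_i}g_h*W_i\le c\sum_{h\ge0}2^{-h/H_i}(|\cdot|+2^{-j}+2^{-h})^{-q_i}\le cW_{i-1}.\tag{4.5}$$

Put $A_i(n)=\|\sup_yW_i*\nu_i(y)\|_n$. The measure $\nu_i$ is supported in a centered ball whose radius $\Theta$ has Gaussian tails. The kernel $W_i$ is radially decreasing, and it changes by a bounded factor under shifts of size $O(2^{-j})$. So, up to a constant factor, the supremum may be restricted to $y\in2^{-j}\mathbb Z^d$ with $|y|\le\Theta+\sqrt d$. Bounding the maximum of the $n$th powers by their sum, and using the Cauchy–Schwarz inequality, we get

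$$A_i(n)\le c\,2^{jd/n}\sup_y\|W_i*\nu_i(y)\|_{2n}.$$

For $i\ge2$, apply Lemma 4.2 to $X_i$ conditionally on $\nu_{i-1}$. With (4.5), this gives $A_i(n)\le cn2^{jd/n}A_{i-1}(2n)$. Since $1/H_1<d$, the second part of Lemma 4.2 gives $A_1(n)\le cn2^{jd/n}$. Hence $A_p(n)\le cn^p2^{jdp/n}$.

Finally $k=O(n)$, so (4.4) is at most $cn^{p+1}\tau_k\le crn^{N-1}$. □

**Proof of the upper bound for $\theta\le1$.** By Lemma 4.3 and Markov's inequality, $\mathbb P\{L(x,T)>ce^A\psi(r)\}\le r^A$ for every $A>0$. It suffices to consider $O(1/r)$ slabs $T$ of thickness $r$. By Lemma 3.5, $L(\cdot,T)$ is Hölder continuous uniformly in $T$. So, with an error $O(r)$, we may restrict $x$ to polynomially many points in a fixed ball. Take $A$ large and apply the Borel–Cantelli lemma along dyadic $r$. As the ball is arbitrary, the bound follows. □

**Proof of Theorem 4.1 for $\theta>1$.** Here $Q'>d$. For fixed $t_N=s$, the field $B$ is $s^{H_N}$ times an $(N-1,d)$-fractional Brownian sheet. Let $l_R(\cdot,s)$ be its occupation measure on $I'=\prod_{\ell<N}[a_\ell,b_\ell]$, smoothed by $\chi(u/R)$. By Lemma 3.4, $(l_{2R}-l_R)(x,s)\prec R^{-\gamma}$ for some $\gamma>0$.

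The function $l_R$ is Hölder continuous in $(x,s)$, with constant at most $cR^{d+1}$ times one plus a Hölder norm of $B$. The grid argument of Lemma 3.5 therefore shows that $l_{2^k}$ converges a.s., locally uniformly, to a continuous function $l$. This function has compact support and satisfies $L(x,I'\times J)=\int_Jl(x,s)\,ds$. Hence $L^*_N(r)/r\to\max l\in(0,\infty)$. □

### 4.2. Lower bounds

For a field $F$, an interval $P$ and $\varepsilon>0$, put

$$M(F,P)=\sup_y\lambda_N\{t\in P:|F(t)-y|\le\varepsilon\}.$$

Then $M(B,P)\le c\varepsilon^d\sup_xL(x,P)$.

**Lemma 4.4.** *Suppose $\theta\le1$. There is a constant $c_{4,1}$ with the following property. For every $\eta\in(0,1)$ and all small $r$, there are $\varepsilon\le r^{H_N}$ and a box with last edge $r$ and all edges at most $\varepsilon^{1+\vartheta/2}$, such that every translate $P\subset I$ of this box satisfies*

$$\mathbb P\{M(B,P)\ge c_\eta\,\varepsilon^d\psi(r)\}\ge r^{c_{4,1}\eta}.$$

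**Proof.** Let $n=\lceil\eta\log(1/r)\rceil$, and let $t^0$ be the lower corner of $P$.

Suppose first that $\theta<1$ or $N\ge3$. Take $\varepsilon=(r/n)^{H_N}$ and edges $n\varepsilon^{1/H_\ell}$. Then $\lambda_N(P)=\varepsilon^dr^\theta n^{N-\theta}$, so it suffices to show that

$$\mathbb P\{\sup_P|B-B(t^0)|\le\varepsilon\}\ge e^{-cn}.$$

Write $B(t)-B(t^0)$ as the sum of its rectangular increments over the nonempty sets of directions. An increment in one direction is a bounded multiple of a fractional Brownian motion. By scaling and the small ball estimate of [17], it stays below $2^{-N}\varepsilon$ with probability at least $e^{-cn}$. By self-similarity, an increment in two or more directions has expected supremum $O(n^2\varepsilon^2)$. It therefore stays below $2^{-N}\varepsilon$ with probability at least $1/2$. All these events are symmetric and convex. By the Gaussian correlation inequality [19], the probability of their intersection is at least the product of their probabilities.

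Now let $\theta=1$ and $N=2$, so that $1/H_1=d\ge2$. Take $\varepsilon=r^{H_2}$ and edges $\varepsilon^{3/2}$ and $r$. Put

$$O=\int_P\exp\Big(-\frac{|B(t)-B(t^0)|^2}{2\varepsilon^2}\Big)dt\le cM(B,P).$$

Then

$$\mathbb EO^k=\int_{P^k}\det\operatorname{Cov}(\xi_1,\dots,\xi_k)^{-d/2}d\bar t,\qquad\xi_j=\varepsilon^{-1}(B_0(t^j)-B_0(t^0))+\gamma_j,$$

where the $\gamma_j$ are standard normal variables, independent of each other and of $B$.

Order the points by their first coordinate, and put $h_j=t_1^j-t_1^{j-1}$. The conditional variance of $\xi_j$ given its predecessors is comparable to $1+\varepsilon^{-2}h_j^{2H_1}$. The lower bound comes from Lemma 3.3. The upper bound comes from $\operatorname{Var}(\xi_j-\xi_{j-1})$, with $\xi_0=0$. Up to factors $c^{\pm k}$, we therefore have

$$\mathbb EO^k\asymp k!\,r^k\int_{h_j\ge0,\ \sum h_j\le\varepsilon^{3/2}}\prod_j(1+h_j/\varepsilon^d)^{-1}d\bar h .$$

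The domain lies between the cubes of sides $\varepsilon^{3/2}/k$ and $\varepsilon^{3/2}$. So $\|O\|_k\asymp kr\varepsilon^d\log(1/r)$ for $k\le2n$. The Paley–Zygmund inequality applied to $O^n$ gives $\mathbb P\{O\ge\frac12\|O\|_n\}\ge e^{-cn}$, as required. □

**Proof of the lower bound for $\theta\le1$.** Put $\gamma=H_N\vartheta/8$ and apply Lemma 2.1 with $\tau=r^\gamma$. Choose $\eta$ so that $c_{4,1}\eta\le\gamma/2$. Place at least $c/\tau$ translates $P_i$ of the box from Lemma 4.4 in $I$, separated by $\tau$ in every coordinate. By Lemma 2.1(i), the variables $M(Y,P_i)$ are independent.

By Lemma 2.1(ii), the oscillation of $V$ on each $P_i$ has $L^k$ norm at most $c_k\tau^{-1}\varepsilon^{1+\vartheta/2}\le c_k\varepsilon^{1+\vartheta/4}$. Outside an event whose probability is smaller than any power of $r$, all these oscillations are therefore at most $\varepsilon$. In that case $M(B,P_i)$ and $M(Y,P_i)$ are comparable.

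Hence each $M(Y,P_i)$ exceeds $c\varepsilon^d\psi(r)$ with probability at least $\frac12r^{\gamma/2}$. By independence, for a suitable $c$ and all small $r$,

$$\mathbb P\{L^*_N(r)<c\psi(r)\}\le\exp(-cr^{-\gamma/2})+O(r).$$

The Borel–Cantelli lemma along dyadic $r$ and monotonicity finish the proof of Theorem 4.1. □
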